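\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp Edge-Sum Decompositions for Forbidden Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Giannopoulou, Kami\'nski and Thilikos showed that graphs with no immersion of $K_5$ or $K_{3,3}$ are built, by edge-sums of order at most $3$, from planar sub-cubic graphs and graphs of branch-width at most $10$. We prove this with the optimal bound $3$ even when only strong immersions are forbidden. We then find the exact range of such decompositions: a family of forbidden graphs forces one if and only if it contains a sub-cubic graph of crossing number at most one. We give the corresponding characterization with any $d\geq 3$ as the bound on orders and degrees. Finally, for an arbitrary forbidden graph, we determine the optimal degree bound for decompositions by edge-sums of bounded order. In particular, graphs with no $K_5$ immersion are built from graphs with at most four vertices of degree greater than five, and neither number can be lowered.
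\end{abstract}

\section{Introduction}

By Kuratowski's theorem, the planar graphs are those with no subdivision of $K_5$ or $K_{3,3}$. If the paths of a subdivision are only required to be edge-disjoint, we obtain an \emph{immersion}, which is \emph{strong} if no path runs through a branch vertex. (Definitions are given in Section~\ref{sec:def}.) Thus excluding a graph as a strong immersion is a weaker hypothesis than excluding it as an immersion.

In~\cite{GKT}, Giannopoulou, Kami\'nski and Thilikos proved that every graph with no immersion of $K_5$ or $K_{3,3}$ is obtained, by edge-sums of order at most $3$, from planar sub-cubic graphs and graphs of branch-width at most $10$. They remarked that the same holds for strong immersions, and expected that $10$ could be lowered. DeVos and Malekian~\cite{DM} described exactly the graphs with no $K_{3,3}$ immersion, with the help of a computer, and deduced the bound $3$. Another proof of the description was given by Dvo\v{r}\'ak and Hru\v{s}ka~\cite{DH}. These results concern weak immersions. In~\cite{BGLT}, Belmonte et al.\ obtained a decomposition into sub-cubic graphs and graphs of bounded tree-width when the wheel $W_4$ is excluded.

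For general excluded graphs, Wollan~\cite{W} proved that graphs with no $K_t$ immersion are edge-sums of bounded order of graphs with few vertices of degree greater than $t^2$; see also~\cite{DMMS}. Sharper results are known for highly edge-connected graphs~\cite{CDKS,MW} and, by work of Liu~\cite{L}, for graphs with no edge cut of order three. These hypotheses rule out the cubic graphs that are central to~\cite{GKT}.

In this paper we sharpen the theorem of~\cite{GKT} and extend it as far as its form allows, with no connectivity assumption. First, we show by hand that it holds with the optimal bound $3$ for strong immersions (Theorem~\ref{thm:kur}). Second, a family of excluded graphs forces a decomposition of the same form, for some bound on the branch-width, if and only if it contains a sub-cubic graph of crossing number at most one (Theorem~\ref{thm:cross}). This is an immersion counterpart of the single-crossing theorem of Robertson and Seymour~\cite{RS}. Third, for $d\geq3$, a family forces a decomposition by edge-sums of order at most $d$ into graphs of maximum degree at most $d$ or of bounded branch-width if and only if one of its members is immersed in a planar graph that is sub-cubic apart from one vertex of degree at most $d+1$ (Theorem~\ref{thm:deg}). Both characterizations hold for weak and for strong immersions, with polynomial bounds.

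Last, we treat every excluded graph $H$. The degree bound in Wollan's theorem can be taken to be $d\geq 3$ if and only if $H$ is immersed in a plane graph of maximum degree at most $d+1$ whose vertices of degree at least $4$ lie on one face (Theorem~\ref{thm:all}). For $K_5$ alone, the optimal value is $d=5$ (Corollary~\ref{cor:k5}).

\section{Definitions}\label{sec:def}

Graphs are finite and may have parallel edges but no loops. We write $[n]=\{1,\dots,n\}$, and $P[x,y]$ for the subpath of a path $P$ between $x$ and $y$. For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$ and let $\delta(X)$ be the set of edges between $X$ and $\overline X$. The \emph{order} of $X$ is $\partial(X)=|\delta(X)|$. To \emph{contract} $X$, whether or not it is connected, is to identify its vertices and delete the loops. The result is $G/X$. A subgraph is \emph{uncut} by $X$ if it has no edge in $\delta(X)$. A connected uncut subgraph lies in $X$ or in $\overline X$. Two vertices are \emph{$k$-edge-connected} if $k$ edge-disjoint paths join them. A graph is \emph{sub-cubic} if its maximum degree is at most $3$, and a vertex is \emph{heavy} if its degree is at least $4$.

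We use twice that a digraph with $n\geq1$ vertices and all out-degrees less than $k$ is $(2k-1)$-colorable, and so has an independent set of size greater than $n/2k$.

\paragraph{Immersions.}
An \emph{immersion} $\eta$ of $H$ in $G$ maps the vertices of $H$ to distinct \emph{branch vertices} of $G$, and the edges of $H$ to edge-disjoint paths between the corresponding branch vertices. It is \emph{strong} if no branch vertex is internal to one of the paths. Trails may be used in place of paths. Both relations are transitive. The \emph{image} $\eta(U)$ of a subgraph $U$ of $H$ is the union of its branch vertices and paths. We regard a subdivision of $H$ in $G$ as a strong immersion and call its paths \emph{segments}. Concatenating paths gives the following.

\begin{observation}\label{obs:star}
Let $H$ have maximum degree at most $D$, and let $x\in V(G)$. Suppose that $|V(H)|$ vertices of $G$ are each joined to $x$ by $D$ paths, all of them edge-disjoint (for $x$ itself the paths are trivial). Then $H$ is immersed in $G$.
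\end{observation}

A graph is \emph{$D$-peripheral} if it has maximum degree at most $D$ and has a plane drawing with all heavy vertices on one face. By Observation~\ref{obs:star}, every graph is immersed in a $D$-peripheral graph for some $D$, namely in a star with parallel edges.

\paragraph{Edge sums.}
Let $G_1,G_2$ be disjoint graphs and let $v_1\in V(G_1)$ and $v_2\in V(G_2)$ have the same degree $i\geq1$. An \emph{$i$-edge-sum} of $G_1$ and $G_2$ is obtained by pairing the edges at $v_1$ with those at $v_2$, replacing each pair $xv_1,v_2y$ by an edge $xy$, and deleting $v_1,v_2$. A $0$-edge-sum is a disjoint union. A graph is a \emph{$k$-sum} of graphs of some kind if it is built from such graphs by consecutive $i$-edge-sums with $i\leq k$. If $G$ is connected and $\emptyset\neq X\subsetneq V(G)$, then $G$ is a $\partial(X)$-edge-sum of $G/X$ and $G/\overline X$.

Let $G$ be connected. A set $Y$ with $\emptyset\neq Y\subsetneq V(G)$ is \emph{indivisible} if it cannot be partitioned into two sets of order less than $\partial(Y)$. Such a set is connected. A \emph{$k$-reduction} of $G$ is a graph $P$ obtained by repeatedly contracting an indivisible set of order at most $k$ of the current graph. Each vertex of $P$ represents a connected subset of $V(G)$, its \emph{bag}. A vertex of degree greater than $k$ has a one-element bag, and we regard it as a vertex of $G$. Every $3$-reduction of $G$ is a topological minor of $G$.

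A connected graph is \emph{$k$-prime} if it has no set $X$ of order at most $k$ such that $X$ and $\overline X$ are both indivisible and of size at least two. By induction on $|V(G)|$, every connected graph $G$ is a $k$-sum of $k$-prime $k$-reductions of $G$.

\begin{lemma}\label{lem:uncross}
Let $P$ be a $k$-reduction of $G$ and let $X\subseteq V(G)$. All but at most $\partial(X)$ bags lie in $X$ or in $\overline X$. Moreover, there is a set $X'\subseteq V(P)$ of order at most $\partial(X)$ that contains every vertex whose bag lies in $X$ and no vertex whose bag lies in $\overline X$.
\end{lemma}

\begin{proof}
The first assertion holds because the bags are disjoint and connected. For the second, it suffices by induction to treat $P=G/Y$, where $Y$ is indivisible and meets both $X$ and $\overline X$. Each of $\partial(X\cup Y)+\partial(X\cap Y)$ and $\partial(X\setminus Y)+\partial(Y\setminus X)$ is at most $\partial(X)+\partial(Y)$. One of $X\cap Y$ and $Y\setminus X$ has order at least $\partial(Y)$. Hence $X\cup Y$ or $X\setminus Y$ has order at most $\partial(X)$.
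\end{proof}

A cubic graph with at least six vertices is \emph{cyclically $4$-edge-connected} if $\partial(X)\geq4$ whenever $|X|,|\overline X|\geq2$. Such a graph is simple and $3$-connected. Moreover, deleting at most three vertices cannot leave two sets $A,B$ of size at least two with no edge between them and covering the rest. Otherwise $A$, together with the deleted vertices that have at least two neighbors in $A$, would have order at most $3$. Thus the graph is \emph{almost $4$-connected} in the sense of~\cite{NT}.

\begin{lemma}\label{lem:prime}
Let $G$ be $3$-prime.
\begin{enumerate}[(a)]
\item If $A,B$ are disjoint connected vertex sets, each of size at least two or consisting of a heavy vertex, then there are four edge-disjoint $A$--$B$ paths.
\item If $G$ is sub-cubic and non-planar, then it is cubic and cyclically $4$-edge-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
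(a) Let $X$ have minimum order subject to $A\subseteq X\subseteq\overline B$. Both $X$ and $\overline X$ are connected. If $\partial(X)\leq3$, both have size at least two. They are also indivisible, since the orders of the two parts of a partition add up to at least $\partial(X)+2>2(\partial(X)-1)$. So $\partial(X)\geq4$ and Menger's theorem applies.

(b) A vertex of degree at most two and a neighbor form a connected set of order at most $3$. Some edge avoids this set, contrary to (a). So $G$ is cubic. By (a), a minimal edge cut with at most three edges consists of the three edges at one vertex. It follows that every edge cut with at most three edges is minimal, and so has this form.
\end{proof}

\paragraph{Width and planarity.}
We use branch-width and tree-width in the standard sense. Each is bounded by a linear function of the other~\cite{GMX}. We need the following known results.

\begin{theorem}[\cite{BT}]\label{thm:bw3}
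A planar graph with neither the cube nor the octahedron as a minor has branch-width at most $3$.
\end{theorem}

\begin{theorem}[\cite{CC}]\label{thm:grid}
There is a polynomial $g$ such that, for every planar sub-cubic graph $K$, every graph with no subdivision of $K$ has tree-width at most $g(|V(K)|)$.
\end{theorem}

\begin{theorem}[Two paths theorem; see {\cite[(3.2)]{NT}}]\label{thm:two}
Let $O$ be a cycle of a graph $G$. Then $G$ has a plane drawing in which $O$ bounds a face, or some set of at least two vertices, disjoint from $O$, has at most three neighbors outside it, or there are two disjoint paths whose ends alternate on $O$ and that are otherwise disjoint from $O$.
\end{theorem}

Let $S$ be a subdivision of a $3$-connected planar graph. An \emph{$S$-path} is a path with at least one edge that meets $S$ exactly in its ends. A \emph{jump} is an $S$-path whose ends are not on a common face of $S$. A \emph{free cross} is a pair of disjoint $S$-paths whose ends alternate on a face of $S$, such that neither path has both ends in one segment and no two intersecting segments contain all four ends.

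\begin{theorem}[{\cite[(1.1)]{NT}}]\label{thm:nt}
Let $K$ and $G$ be almost $4$-connected, where $K$ is planar with at least seven vertices and $G$ is non-planar. If $G$ contains a subdivision of $K$, then it contains one with a jump or a free cross.
\end{theorem}

\paragraph{Tiles and frames.}
A \emph{$D$-tile} is a connected sub-cubic graph drawn without crossings in a closed disk, meeting the boundary exactly in $D$ vertices of degree one, its \emph{ports}. Suppose a drawing satisfies these conditions except that it may be disconnected and have isolated ports. Then we can \emph{complete} it to a tile by subdividing and adding edges, increasing its size by at most a constant factor. For a $4$-tile $C$, let $C^\times$ be obtained by adding the two edges that join opposite ports.

To \emph{resolve} a crossing of two curves is to replace it by an edge, with two ends of degree three, that both curves traverse. Given a $D$-tile $C$, place $m$ copies $C_1,\dots,C_m$ side by side with their ports at the bottom. Draw a vertical line segment down from every port, and $D$ horizontal line segments that each cross all the vertical ones. Put vertices at the free ends and resolve the crossings. The resulting planar sub-cubic graph is the \emph{frame} $K(C,m)$. The line segments become paths, called \emph{columns} and \emph{rows}. The \emph{unit} $U_i$ is the union of $C_i$ and its $D$ columns. The rows are pairwise disjoint, as are the columns and the units, and every row meets every column.

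\section{Preliminary results on the routing of paths}

Our main tool attaches a given vertex to all ports of some tile of a frame. The idea of taking one small cut for each of many targets, and passing to an independent set in an auxiliary digraph, was used for cycles by Belmonte et al.~\cite{BGLT}.

\begin{lemma}\label{lem:key}
Let $C$ be a $D$-tile, let $\eta$ be an immersion of $K=K(C,m)$ in $G$, and let $v\in V(G)$. Let $I\subseteq[m]$ be a set of at least $2D^2$ indices $i$ with $v\notin\eta(V(C_i))$. Then one of the following holds.
\begin{enumerate}[(i)]
\item For some $i\in I$, there are $D$ edge-disjoint paths from $v$ to the images of the ports of $C_i$, one to each, using no edge of $\eta(C_i)$. If $\eta$ is strong, they have no internal vertex in $\eta(V(C_i))$.
\item Some set of order less than $D$ contains $v$ and is disjoint from the images of $D+1$ units.
\end{enumerate}
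\end{lemma}

\begin{proof}
For $i\in I$, form $G_i$ from $G$ as follows. Delete the edges of $\eta(C_i)$. If $\eta$ is strong, also delete all edges outside $\eta(K)$ that have an end in $\eta(V(C_i))$; these vertices now have degree at most one. Then add a vertex $t_i$ adjacent to the images of the ports of $C_i$. If (i) fails, Menger's theorem gives, for every $i\in I$, a set $X_i$ of order less than $D$ in $G_i$ with $v\in X_i$ and $t_i\notin X_i$.

We identify rows, columns and units with their images. In $G_i$, one of the $D$ columns of $U_i$, extended by its edge to $t_i$, is uncut by $X_i$, and so avoids $X_i$. One of the $D$ rows is uncut. It meets this column, so it avoids $X_i$. All but at most $D-1$ of the units other than $U_i$ are uncut. They meet this row, so they avoid $X_i$ too.

Draw an arc from $i$ to $j\neq i$ when $X_i$ meets $U_j$. The resulting digraph on $I$ has out-degrees less than $D$, so it has an independent set $I'$ of size $D+1$. Let $T$ be the set of vertices of the units $U_j$, $j\in I'$. Since $v$ lies in every $X_i$, we have $v\notin T$.

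If (ii) fails, $G$ has $D$ edge-disjoint paths from $v$ to $T$, each meeting $T$ only in its last vertex. For each path choose a unit $U_j$, $j\in I'$, containing that vertex. Some $i\in I'$ is never chosen, and then all $D$ paths end outside $X_i$. They use no edge of $\eta(C_i)$, as such an edge has both ends in $T$. If $\eta$ is strong they also avoid $\eta(V(C_i))$, which is disjoint from the other units. So they are paths of $G_i$, and $X_i$ has order at least $D$ in $G_i$, a contradiction.
\end{proof}

Let $P$ be a $k$-reduction of $G$ and let $\sigma$ be a subdivision of a frame in $P$. The frame is sub-cubic and the bags are connected. Routing inside the bags therefore gives a subdivision $\eta$ of the frame in $G$ such that, for every unit $U$, the image $\eta(U)$ meets the bag of every vertex of $\sigma(U)$. We call $\eta$ an \emph{expansion} of $\sigma$.

\begin{lemma}\label{lem:unit}
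In this situation, let the frame be $K(C,m)$, where $C$ is a $D$-tile and $m\geq2D$.
\begin{enumerate}[(a)]
\item If $X\subseteq V(G)$ has order less than $D$ and contains (avoids) the $\eta$-images of $D+1$ units, then the set $X'$ of Lemma~\ref{lem:uncross} contains (avoids) the $\sigma$-image of a unit.
\item Let $Y\subseteq V(P)$ have order less than $D$ and contain the $\sigma$-image of a unit. If $Y$ is partitioned into two sets of order less than $D$, then one of them contains the $\sigma$-image of a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For one of the $D+1$ units $U$, the bag of each vertex of $\sigma(U)$ lies in $X$ or in $\overline X$. It then lies on the same side as $\eta(U)$.

(b) Some row is uncut by $Y$. It meets the given unit, so it lies in $Y$. Some unit is uncut by both parts. It meets this row, so it lies in one of the parts.
\end{proof}

The next two lemmas deal with graphs that have no heavy vertex.

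\begin{lemma}\label{lem:ext}
Let $S$ be a subdivision of a cyclically $4$-edge-connected planar cubic graph. Let $L$ be obtained by adding a jump or a free cross whose ends are not branch vertices, and suppressing all vertices of degree two. Then $L$ is non-planar and cyclically $4$-edge-connected.
\end{lemma}

\begin{proof}
The drawing of $S$ in the sphere is unique, and two faces share at most one segment. So a jump fits in no face, and the paths of a free cross fit only in the face where their ends alternate. Hence $L$ is non-planar.

We may assume that the added paths are edges and that $V(S)=V(L)$. Suppose $\partial(X)\leq3$ and $|X|,|\overline X|\geq2$. One side, say $X$, contains at most one branch vertex of $S$. If it contains none, then it is a subpath of one segment. Two edges of $S$ and at least two added edges leave it, which is impossible.

So $X$ contains one branch vertex $b$, and three edges of $S$ leave it. Therefore $S[X]$ is connected and no added edge leaves $X$. As $|X|\geq2$, some added edge has both ends in $X$. They lie on a common face, so we have a cross, and these ends lie on the two segments at $b$ of the face of the cross. One end of the other added edge lies between them in $X$. Hence so does its second end. Now two intersecting segments contain all four ends, a contradiction.
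\end{proof}

\begin{lemma}\label{lem:cubic}
For every $4$-tile $C$ there is a cyclically $4$-edge-connected planar cubic graph $K'$, with $O(|V(C)|)$ vertices and containing a subdivision of $C$, such that the following holds. If a non-planar cyclically $4$-edge-connected cubic graph contains a subdivision of $K'$, then it contains a subdivision of $C^\times$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_4$ be the ports in cyclic order. Outside the disk, add vertices $u,v$ and edges $uv,up_1,up_2,vp_3,vp_4$. Add edges in the disk to obtain a $2$-connected plane graph $\Gamma$ with $O(|V(C)|)$ edges. The barycentric subdivision of $\Gamma$ is a simple triangulation of the sphere in which every triangle bounds a face. Its vertex representing $uv$ has four neighbors, which form an induced cycle. Deleting this vertex leaves a triangulated square $Q$. Let $C'$ be the dual $4$-tile, with a vertex in each triangle and a port on each side of $Q$.

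The triangles around each vertex of $C$ form a cycle of $C'$. These cycles are disjoint, and adjacent vertices give adjacent cycles. The four triangles of $Q$ at $u$ form a path between two ports, whose halves are adjacent to the cycles of $p_1$ and $p_2$ respectively. The same holds for $v,p_3,p_4$. As $C$ is sub-cubic, $C'$ contains a subdivision of $C$ with the same ports in the same cyclic order.

Glue six copies of $Q$ as the faces of a cube. This is again a simple triangulation in which every triangle bounds a face. So its dual $K'$ is cyclically $4$-edge-connected.

By Theorem~\ref{thm:nt}, a graph as in the statement contains a subdivision of a graph $L$ obtained from $K'$ as in Lemma~\ref{lem:ext}. At most four edges of $K'$ are subdivided in $L$. So one of the six copies of $C'$ without its ports, say $R$, is unchanged. Exactly four edges leave $R$, and their outer ends are distinct. Replace $R$ by a $4$-cycle $O$ attached to these edges in the same cyclic order, and apply Theorem~\ref{thm:two}. The first outcome would make $L$ planar, and the second contradicts the almost $4$-connectivity of $L$. The two paths of the third outcome, together with $R$, contain a subdivision of $C^\times$.
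\end{proof}

When several vertices are attached to one tile, we cannot control which ports they receive. The following lemma shows that this does not matter.

\begin{lemma}\label{lem:sort}
For every $D$-peripheral graph $J$ there are $N\geq|V(J)|$ and a $DN$-tile $C$ with the following property. If $N$ new vertices are added to $C$, each adjacent to $D$ ports and with every port used once, then the resulting graph contains a subdivision of $J$.
\end{lemma}

\begin{proof}
Let $J$ have $k$ heavy vertices and put $n=(k+1)D$. Fix $DN$ ports in linear order on the boundary of an empty disk. Consider one assignment of the ports to new vertices $w_1,\dots,w_N$, in which $w_j$ receives $p_1(j)<\dots<p_D(j)$. If $N$ is large, Ramsey's theorem lets us keep $n$ vertices, renamed $w_1,\dots,w_n$, such that for all $a,b\in[D]$ the truth of $p_a(j)<p_b(j')$ is the same for all $j<j'$. We ignore all other ports.

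Cut $[D]$ between $a$ and $a+1$ whenever $p_a(j)<p_{a+1}(j')$ for all $j,j'$. This divides $[D]$ into intervals, and correspondingly divides the ports into consecutive \emph{blocks}. If there is no cut between $a$ and $a+1$, then $p_{a+1}(j)<p_a(j')$ holds for all $j<j'$ or for all $j>j'$. Accordingly, $p_a$ and $p_{a+1}$ are both increasing or both decreasing. For an interval $\{a,\dots,b\}$ with increasing functions, we get $p_b(1)<p_{b-1}(2)<\dots<p_a(b-a+1)$, and hence $p_b(j)<p_a(j')$ for all $j<j'$. The decreasing case is symmetric. So within each block the ports of each $w_j$ are consecutive, and $w_1,\dots,w_n$ appear in this order or its reverse.

Take $k$ disjoint groups of $D$ consecutive vertices, and let $w$ be the first vertex of a group. At most $D-1$ ports of $w$ lie outside the first block. Give each of them its own \emph{helper}, another vertex of the group, and join the port by an arc to a port of its helper in the same block. By distributing the helpers suitably, we can make the arcs of a group within a block nested. Then no two arcs cross. The \emph{exits} of the group are the ports of $w$ in the first block, together with one port of each helper in the first block. Thus $w$ is joined to $D$ exits by paths that share only $w$.

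The exits of different groups lie in disjoint intervals of the first block, and no arc passes over that block. Now $J$ can be drawn in a disk with its heavy vertices on the boundary. So in the rest of our disk we can draw $J$ without its heavy vertices, ending the edges at each heavy vertex in distinct exits of one group. This gives a sub-cubic plane \emph{pattern} which, together with the new vertices, contains a subdivision of $J$.

There are finitely many assignments. Draw all their patterns in one disk in general position, sharing only the ports. Resolve the crossings, replace each port of degree greater than one by a sub-cubic tree ending in a port, and complete the result to a tile $C$. It contains a subdivision of every pattern with the same ports.
\end{proof}

We end this section with the examples for our lower bounds. Fix $D\geq4$ and $j\in[r]$. Take $r$ horizontal and $rD$ vertical line segments, each horizontal one crossing each vertical one, and resolve the crossings to obtain rows and columns. Identify the top ends of the first $jD$ columns in consecutive groups of $D$. The resulting graph $F_r^j$ is $D$-peripheral and has exactly $j$ heavy vertices.

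\begin{lemma}\label{lem:lower}
If $r>c\geq1$ and $F_r^j$ is a $c$-sum of some graphs, then one of them has at least $j/c$ vertices of degree at least $D$ and has tree-width at least $r/(c+D)-1$.
\end{lemma}

\begin{proof}
A set of order at most $c$ leaves some column uncut, so it and its complement cannot both contain a row. Undo the edge-sums one at a time, always keeping a summand in which a side containing no row has been contracted. We arrive at one of the given graphs, $P$. It arises from $F_r^j$ by contracting disjoint sets $Y$ of order at most $c$, none containing a row.

Each such $Y$ avoids an uncut row. So every row or column that meets $Y$ has an edge in $\delta(Y)$. In particular, if $Y$ contains $s$ heavy vertices, then $sD\leq\partial(Y)\leq c$. This gives the first assertion. Also, each vertex of $P$ meets at most $c+D$ rows and at most $c+D$ columns. The unions of a row and a column give pairwise intersecting connected subgraphs of $P$. A set meeting all of them meets every row or every column, so it has at least $r/(c+D)$ vertices. By the Helly property of subtrees, some part of any tree decomposition of $P$ is such a set.
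\end{proof}

\section{Preliminary results on linked sets}

This section is needed only for Theorem~\ref{thm:all}. A set $W\subseteq V(G)$ is \emph{linked} if $\min\{|W\cap X|,|W\setminus X|\}\leq2\partial(X)$ for every $X\subseteq V(G)$. Given $W$, we call $X$ \emph{small} if $|W\cap X|\leq|W|/2$. The first lemma adapts the usual argument relating width to well-linked sets, as in~\cite{OS}.

\begin{lemma}\label{lem:dec}
Let $G$ be connected, and suppose that $S\subseteq V(G)$ has no linked subset of size $M$. Then $G$ is an $M$-sum of graphs, each obtained from $G$ by contracting at most three disjoint sets of order at most $M$ that together contain all but at most $M$ vertices of $S$.
\end{lemma}

\begin{proof}
Call a non-empty set $X$ \emph{bad} if $\partial(X)\leq M$ and $G/\overline X$ is not an $M$-sum of such graphs, where $G/\emptyset=G$. Suppose that $V(G)$ is bad, and let $X$ be a minimal bad set. By minimality, we have the following.
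\begin{quote}
$(*)$ There are no disjoint, possibly empty, sets $X_1,X_2\subsetneq X$ of order at most $M$ with $|(S\cap X)\setminus(X_1\cup X_2)|\leq M$.
\end{quote}
In particular $|S\cap X|>M$, and $\partial(X_1)+|(S\cap X)\setminus X_1|\geq\partial(X)$ for every $X_1\subseteq X$. By Menger's theorem, the edges of $\delta(X)$ extend inside $X$ to edge-disjoint paths that end in distinct vertices of $S$. Let $W\subseteq S\cap X$ have size $M$ and contain these ends.

As $W$ is not linked, some $Y$ satisfies $|W\cap Y|,|W\setminus Y|>2\partial(Y)$. A path that enters $X$ at a vertex of $Y$ either ends in $W\cap Y$ or uses an edge of $\delta(Y)$. Hence $\partial(X\cap Y)\leq|W\cap Y|+2\partial(Y)<M$. Likewise $\partial(X\setminus Y)<M$. Both sets are non-empty, so they contradict $(*)$.
\end{proof}

Selection arguments similar in purpose to the next one appear in~\cite{MW}.

\begin{lemma}\label{lem:free}
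Let $W$ be a linked set of at least $9D^2N^2$ pairwise $D$-edge-connected vertices. Then there is $Z\subseteq W$ of size $N$ such that $\partial(X)\geq D|X\cap Z|$ for every small set $X$.
\end{lemma}

\begin{proof}
Let $Z\subseteq W$ be maximal subject to the inequalities, and suppose $|Z|<N$. Every $w\in W\setminus Z$ lies in a small set $X_w$ with
\[
\partial(X_w)\leq D|X_w\cap Z|+D-1<DN.
\]
Thus $|X_w\cap W|<2DN$. Draw an arc from $w$ to each other vertex of $X_w\cap(W\setminus Z)$. This digraph has an independent set $A$ of size $q=2DN$.

For $w\in A$, let $Y_w$ be the set of vertices that lie in $X_w$ and in no other $X_{w'}$, $w'\in A$. It separates $w$ from the rest of $A$, so $\partial(Y_w)\geq D$. Let $L_k$ be the set of vertices that lie in at least $k$ of the sets $X_w$, $w\in A$. For $k\geq1$ it is small, since $2DNq\leq|W|/2$. We have
\[
\sum_{w\in A}\partial(Y_w)+\sum_{k\geq3}\partial(L_k)\leq\sum_{w\in A}\partial(X_w).
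\]
Indeed, consider an edge whose ends lie in $a$ and $b\geq a$ of the sets $X_w$. If $b\leq1$, it contributes equally to both sides. If $b\geq2$, it contributes at most $b-a$ to the left and at least $b-a$ to the right. It follows that
\[
qD+D\sum_{k\geq3}|L_k\cap Z|\leq q(D-1)+D\sum_{k\geq1}|L_k\cap Z|.
\]
So $q\leq2D|Z|<2DN$, a contradiction.
\end{proof}

The main result of this section can be compared with the rooted grid theorem of~\cite{MSW} for minors.

\begin{proposition}\label{prop:linked}
For every $D$-peripheral graph $J$ there is $M$ such that $J$ is immersed in every connected graph $G$ that has a linked set $W$ of $M$ pairwise $D$-edge-connected vertices.
\end{proposition}

\begin{proof}
Take $N$ and $C$ from Lemma~\ref{lem:sort}. Put $\Delta=DN$, $K=K(C,2\Delta^2+N)$, $t=g(|V(K)|)$ and $M=9\Delta^2+4(t+1)\Delta$. Let $Z$ be given by Lemma~\ref{lem:free}. Form $G^+$ by adding a vertex $z$ joined to each vertex of $Z$ by $D$ edges. If $X\subseteq V(G)$ is small, then $X\cup\{z\}$ has order $\partial_G(X)+D|Z\setminus X|\geq\Delta$ in $G^+$. Hence:
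\begin{enumerate}[(1)]
\item If a set containing $z$ has order less than $\Delta$ in $G^+$, then its complement is a small set of order less than $\Delta$ in $G$.
\end{enumerate}
Call a vertex set of a reduction small if the union of its bags is small. Starting from $G$, contract small indivisible sets of size at least two and order less than $\Delta$ for as long as possible. Let $P$ be the result. Every bag is small and contains at most $2\Delta$ vertices of $W$. Since $2\Delta+2\Delta^2\leq M/2$, Lemma~\ref{lem:uncross} gives:
\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item If $X\subseteq V(G)$ is small and has order less than $\Delta$, then the same holds for $X'$ in $P$.
\end{enumerate}

\noindent\emph{Case 1.} $P$ has a vertex $x$ of degree at least $\Delta$.

Then $x$ is a vertex of $G$. Among the small sets of $P$ containing $x$, one of minimum order is indivisible. If its order were less than $\Delta$, it would have size at least two and could be contracted. So, by (1) and (2), no set of order less than $\Delta$ separates $z$ from $x$ in $G^+$. There are therefore $\Delta$ edge-disjoint $z$--$x$ paths. Deleting $z$ and applying Observation~\ref{obs:star} shows that $J$ is immersed in $G$.

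\medskip\noindent\emph{Case 2.} $P$ has maximum degree less than $\Delta$.

Suppose that $P$ has tree-width at most $t$. Then deleting some set of at most $t+1$ vertices leaves only small components. These components and the deleted vertices partition $V(P)$ into small sets whose orders add up to at most $2(t+1)\Delta$. This gives $M\leq4(t+1)\Delta$, which is false. So $P$ contains a subdivision $\sigma$ of $K$. Let $\eta$ be an expansion of $\sigma$.

Apply Lemma~\ref{lem:key} in $G^+$ to $\eta$ and $z$, with $I$ indexing the units whose images avoid $Z$. In outcome (i), exactly $D$ of the paths start with an edge from $z$ to any given vertex of $Z$. Deleting $z$ gives an immersion in $G$ of a graph as in Lemma~\ref{lem:sort}, and hence of $J$.

In outcome (ii), statements (1) and (2) and Lemma~\ref{lem:unit}(a) give a small set of $P$, of order less than $\Delta$, that contains the $\sigma$-image of a unit. By Lemma~\ref{lem:unit}(b), such a set of minimum order is indivisible. It could be contracted, a contradiction.
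\end{proof}

\section{Decomposition theorems}

Since disjoint unions are edge-sums, the graph to be decomposed may always be assumed connected. We begin with the Kuratowski graphs.

\begin{theorem}\label{thm:kur}
Every graph with no strong immersion of $K_5$ or $K_{3,3}$ is a $3$-sum of graphs that are planar sub-cubic or have branch-width at most $3$. The bound on the branch-width is best possible.
\end{theorem}

\begin{proof}
For sharpness, double every edge of $K_4$. This graph has four vertices, is not sub-cubic, has branch-width $3$, and has no edge cut with at most three edges.

Since $3$-reductions are topological minors, it suffices to consider a $3$-prime graph $G$ that has a heavy vertex and no strong immersion of $K_5$ or $K_{3,3}$. By Kuratowski's theorem, every graph strongly immersed in $G$ is planar. Fix a plane drawing of $G$. By Theorem~\ref{thm:bw3}, we have to exclude the cube and the octahedron as minors. Below, ``heavy'' refers to degrees in $G$.

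Let $v$ be heavy and let $R$ be a connected subgraph with at least two vertices that avoids $v$. By Lemma~\ref{lem:prime}(a), there are four edge-disjoint paths from $v$ to $R$ that meet $R$ only in their last vertices. We call them a \emph{fan}. By the augmenting path method (used in the same way in~\cite{CDKS}), given fewer such paths, there is a fan whose last edges include theirs. A fan lies in the closure of the face of $R$ that contains $v$.

\begin{claim}\label{c1}
No subdivision of the cube in $G$ has a heavy branch vertex.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c1}]
Let $v$ be such a vertex, with segments to $x_1,x_2,x_3$. Deleting $v$ and the interiors of these segments leaves a graph $R$. It consists of a subdivided hexagon $x_1y_3x_2y_1x_3y_2$ and segments from a vertex $w$ to $y_1,y_2,y_3$. Take a fan from $v$ to $R$ with ends $x_1,x_2,x_3,u$. Then $u$ is on the hexagon, and by symmetry it lies on the segment $x_1y_3$, possibly at an end.

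Join $y_2$ to $x_2$ by following the hexagon to $x_1$ and then two paths of the fan. Join $y_3$ to $x_3$ by following the hexagon to $u$ and then the other two paths. With the remaining seven segments of $R$, this is a strong immersion of $K_{3,3}$ with sides $\{w,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$.
\end{proof}

\begin{claim}\label{c2}
No subdivision of the cube in $G$ contains a heavy vertex.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c2}]
Let a heavy vertex $v$ be internal to a segment $xy$, and let $R$ be obtained by deleting the interior of this segment. Take three paths of a fan from $v$ to $R$, with ends $x,y,u$. If $u$ were a branch vertex, it would be heavy, contrary to Claim~\ref{c1}. So $u$ is internal to another segment of a face $xyba$ of the cube, by symmetry to $xa$ or to $ab$.

The union of the three paths contains a tree with leaves $x,y,u$. Its vertex $s$ of degree three is $v$ or is internal to two of the paths, so $s$ is heavy. Add this tree to $R$. If $u$ is on $xa$, delete the part of $xa$ between $x$ and $u$. If $u$ is on $ab$, delete the edges and internal vertices of $xa$. We obtain a subdivision of the cube with branch vertex $s$, contrary to Claim~\ref{c1}.
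\end{proof}

\begin{claim}\label{c3}
$G$ has no cube minor.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c3}]
Otherwise $G$ contains a subdivision $R$ of the cube. Take a fan from a heavy vertex to $R$. By Claim~\ref{c2}, its ends are distinct internal vertices of segments of one face. Suppose two of them lie on the same segment. The union of their paths contains a path between them through a common vertex of the two paths, and such a vertex is heavy. Rerouting the segment contradicts Claim~\ref{c2}. So there is one end on each segment of the face. Joining opposite ends gives a strong immersion of the cube with a free cross, which is non-planar by Lemma~\ref{lem:ext}.
\end{proof}

A \emph{crown} consists of the following:
\begin{itemize}
\item a cycle $T$;
\item three disjoint, possibly trivial, paths $L_i$, $i\in[3]$, with ends $t_i$ and $x_i$, where $L_i$ meets $T$ exactly in $t_i$;
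\item three disjoint, connected, pairwise adjacent sets $B_1,B_2,B_3$, disjoint from $T$ and the paths, such that $x_i$ has a neighbor in $B_j$ whenever $i\neq j$.
\end{itemize}
The \emph{arc} $t_it_j$ is the path of $T$ between $t_i$ and $t_j$ that avoids the third vertex $t_k$. Dividing $T$ among the three paths $L_i$ turns a crown into an octahedron minor, with $L_i$ opposite to $B_i$.

\begin{claim}\label{c4}
If $G$ has an octahedron minor, then it has a crown.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c4}]
Represent the minor by disjoint trees $A_1,A_2,A_3,B_1,B_2,B_3$, with $A_i$ opposite to $B_i$, and twelve connecting edges. Let $T$ be the cycle through the trees $A_i$, and $T'$ the cycle through the trees $B_j$. The six edges between the $A_i$ and the $B_j$ form a hexagon of the octahedron. Extend each of them, inside its two trees, to a $T$--$T'$ path. Call a tree \emph{forked} if the two extensions inside it are disjoint.

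Suppose that some $A_i$ and some $B_j$ are forked. They divide the hexagon into two paths of odd length. Take alternate edges of each, starting with the first. These four edges give four disjoint $T$--$T'$ paths, and by planarity a subdivision of the cube. This contradicts Claim~\ref{c3}. So, by symmetry, no $A_i$ is forked. Let $L_i$ be the common part of the two extensions in $A_i$, and add their remaining parts to the corresponding sets $B_j$.
\end{proof}

It remains to show that $G$ has no crown. Suppose it has one, and choose it with $L_1,L_2,L_3$ of minimum total length. Let $\Sigma$ be its vertex set, and let $G_i$ be obtained from $G$ by deleting $\Sigma\setminus V(L_i)$.

Suppose $G_1$ has two edge-disjoint $t_1$--$x_1$ paths, which are trivial if $t_1=x_1$. Use one to connect the edge at $t_1$ of the arc $t_1t_2$ to an edge from $x_1$ to $B_2$. Use the other in the same way for the arc $t_1t_3$ and $B_3$. This strongly immerses the graph $G[\Sigma\setminus V(L_1)]$ with two extra edges. That graph has a $K_5$ minor, whose branch sets are $B_1,B_2,B_3$ and the paths $L_2,L_3$, each extended by a part of $T\setminus t_1$. This is impossible. By symmetry, each $L_i$ has an edge $e_i$ that separates $t_i$ from $x_i$ in $G_i$.

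The edges $e_1,e_2,e_3$ divide the crown into two connected parts. By Lemma~\ref{lem:prime}(a), there is a path $Q$ that avoids these edges and has no internal vertex in $\Sigma$, from a vertex $y$ of the part containing $T$ to a vertex $y'$ of the other part. By the choice of the $e_i$, no $L_i$ contains both $y$ and $y'$.

\medskip\noindent\emph{Case 1.} $y'$ lies on some $L_i$, say on $L_1$. Note that $y'\neq t_1$.

If $y\in V(L_2)$, replace the arc $t_1t_2$ by $L_1[t_1,y']\cup Q\cup L_2[y,t_2]$. If $y$ is internal to the arc $t_1t_2$, replace the part of this arc between $t_1$ and $y$ by $L_1[t_1,y']\cup Q$. Either way we obtain a crown of smaller total length. The same applies with the index $3$ in place of $2$. So $y$ is internal to the arc $t_2t_3$. But then $G$ has a $K_{3,3}$ minor with sides $\{t_2,t_3,y'\}$ and $\{t_1,y,B_1\cup B_2\cup B_3\}$.

\medskip\noindent\emph{Case 2.} $y'$ lies in some $B_j$, say in $B_3$.

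If $y$ is on $L_3$ or is internal to an arc with end $t_3$, then $G$ has as a minor the octahedron with an edge added between opposite vertices. This graph is non-planar. If $y\in V(L_1)$, then $y\neq x_1$. Add the interior of $Q$ to $B_3$, and the part of $L_1$ beyond $y$ to $B_2$. This gives a crown of smaller total length. The case $y\in V(L_2)$ is symmetric. So $y$ is internal to the arc $t_1t_2$. The connected sets
\[
V(L_1)\setminus\{t_1\},\quad B_3\cup(V(Q)\setminus\{y\}),\quad V(L_2)\setminus\{t_2\},\quad B_1\cup B_2\cup(V(L_3)\setminus\{t_3\})
\]
are cyclically adjacent, and are adjacent to the vertices $t_1,y,t_2,t_3$ of $T$ respectively. This is a cube minor, contrary to Claim~\ref{c3}.
\end{proof}

We next determine which excluded graphs give a decomposition of the same form.

\begin{theorem}\label{thm:cross}
Let $H$ be a sub-cubic graph of crossing number at most one. There is a planar sub-cubic graph $K$ with $O(|V(H)|)$ vertices such that every graph with no (strong) immersion of $H$ is a $3$-sum of planar sub-cubic graphs and graphs with no (strong) immersion of $K$. The latter have branch-width bounded by a polynomial in $|V(H)|$.

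Conversely, let $\mathcal F$ be a family containing no sub-cubic graph of crossing number at most one. Then, for every $w$, some graph with no immersion of a member of $\mathcal F$ is not a $3$-sum of graphs that are planar sub-cubic or have branch-width at most $w$.
\end{theorem}

\begin{proof}
Draw $H$ in the sphere with exactly one crossing, adding two new disjoint edges that cross if $H$ is planar. Remove a small open disk around the crossing, and complete what is left to a $4$-tile $C$. Then $C^\times$ contains a subdivision of $H$. Let $K$ be the disjoint union of $K(C,33)$ and the graph $K'$ of Lemma~\ref{lem:cubic}.

As in the previous proof, it suffices to consider a $3$-prime graph $G$. Suppose that $G$ is not planar sub-cubic and has a (strong) immersion of $K$. We show that it has a (strong) immersion of $C^\times$. If $G$ has a heavy vertex $v$, apply Lemma~\ref{lem:key} with $D=4$, omitting from $I$ the at most one tile of which $v$ is a branch vertex. Outcome (ii) contradicts Lemma~\ref{lem:prime}(a). In outcome (i), concatenate the paths to opposite ports. If $G$ is sub-cubic, it is cubic and cyclically $4$-edge-connected by Lemma~\ref{lem:prime}(b). The immersion of the cubic graph $K'$ is then a subdivision, and Lemma~\ref{lem:cubic} applies. The bound on the branch-width follows from Theorem~\ref{thm:grid}.

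For the converse, Lemma~\ref{lem:cubic} provides cyclically $4$-edge-connected planar cubic graphs of arbitrarily large branch-width. Add a free cross with ends on four distinct edges of a face. By Lemma~\ref{lem:ext}, the resulting graph $L$ is non-planar and cyclically $4$-edge-connected. So whenever $L$ is an $i$-edge-sum with $i\leq3$, one summand is isomorphic to $L$. On the other hand, edge-disjoint paths cannot cross at a vertex of degree three. Hence every graph immersed in $L$ is sub-cubic and has crossing number at most one.
\end{proof}

\begin{remark}
For weak immersions, the summands that exclude $K$ also have bounded tree-cut width, by the wall immersion theorem of~\cite{W}.
\end{remark}

We now drop planarity of the summands and allow any bound on the degree. The case $d=3$ and $H=W_4$ of the next theorem is the decomposition of~\cite{BGLT}.

\begin{theorem}\label{thm:deg}
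Let $d\geq3$, and let $\mathcal J_d$ be the class of planar graphs in which one vertex has degree at most $d+1$ and all others have degree at most $3$. For every family $\mathcal F$, the following are equivalent.
\begin{enumerate}[(a)]
\item Some member of $\mathcal F$ is (strongly) immersed in some $J\in\mathcal J_d$.
\item There is $w$ such that every graph with no (strong) immersion of a member of $\mathcal F$ is a $d$-sum of graphs that have maximum degree at most $d$ or branch-width at most $w$.
\end{enumerate}
Moreover, $w$ is bounded by a polynomial in $|V(J)|+d$.
\end{theorem}

\begin{proof}
Put $D=d+1$. If (a) fails, then the graphs $F_r^1\in\mathcal J_d$ refute (b), by Lemma~\ref{lem:lower}.

Assume (a). Remove from the sphere a small open disk around the exceptional vertex of $J$, add isolated ports if necessary, and complete the result to a $D$-tile $C$. Adding to $C$ a vertex adjacent to all ports gives a graph that contains a subdivision of $J$. Let $K=K(C,2D^2+1)$.

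Let $G$ be a connected graph with no (strong) immersion of a member of $\mathcal F$. Then $J$ is not strongly immersed in $G$. Let $P$ be a $d$-prime $d$-reduction of $G$ with a vertex $v$ of degree at least $D$. By Theorem~\ref{thm:grid}, it suffices to show that $P$ has no subdivision of $K$.

Suppose that $\sigma$ is one, and let $\eta$ be an expansion of $\sigma$. Apply Lemma~\ref{lem:key} in $G$, with $I$ indexing the units whose images avoid $v$. Outcome (i) gives a strong immersion of $J$. So (ii) holds. By Lemma~\ref{lem:unit}(a), $P$ has a set $Y$ of order at most $d$ that contains the $\sigma$-image of a unit and does not contain $v$. Choose such a set of minimum order. It is indivisible by Lemma~\ref{lem:unit}(b). Its complement is indivisible too: if $v\in X\subseteq\overline Y$, then $\overline X$ is a candidate for $Y$, so $\partial(X)\geq\partial(Y)$. Finally, $|Y|\geq2$, and $|\overline Y|\geq2$ because $v$ has degree greater than $d$. This contradicts the assumption that $P$ is $d$-prime.
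\end{proof}

Our last theorem applies to every excluded graph, for a suitable $d$. It concerns weak immersions only.

\begin{theorem}\label{thm:all}
Let $d\geq3$. For every family $\mathcal F$, the following are equivalent.
\begin{enumerate}[(a)]
\item Some $H\in\mathcal F$ is immersed in a $(d+1)$-peripheral graph.
\item There is $c$ such that every graph with no immersion of a member of $\mathcal F$ is a $c$-sum of graphs with at most $c$ vertices of degree greater than $d$.
\end{enumerate}
Moreover, the summands can be chosen to have at most $\max\{3,|V(H)|-1\}$ vertices of degree greater than $d$.
\end{theorem}

\begin{proof}
Put $D=d+1$. If (a) fails, then the graphs $F_r^r$ refute (b), by Lemma~\ref{lem:lower}.

Let $H$ be immersed in a $D$-peripheral graph $J$. Adding isolated vertices to both, we may assume $h=|V(H)|\geq4$. Take $M$ from Proposition~\ref{prop:linked}. Let $G$ be connected with no immersion of $H$, and let $P$ be a $d$-prime $d$-reduction of $G$. It suffices to decompose $P$. Let $S$ be its set of vertices of degree at least $D$. We may assume $|S|\geq h$.

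Both sides of a minimum edge cut between two vertices are indivisible. As $P$ is $d$-prime, the vertices of $S$ are therefore pairwise $D$-edge-connected in $P$. By Lemma~\ref{lem:uncross}, vertices of $S$ that are $k$-edge-connected in $P$ are $k$-edge-connected in $G$, and a subset of $S$ that is linked in $P$ is linked in $G$. So, by Proposition~\ref{prop:linked}, no subset of $S$ of size $M$ is linked in $P$.

Partition $S$ into classes of pairwise $hD$-edge-connected vertices of $P$. Each class has at most $h-2$ elements. Otherwise, take $h-1$ vertices of one class, including a vertex $x$, and one further vertex of $S$. Every subset of $V(G)\setminus\{x\}$ that contains $s$ of these vertices has order at least $sD$. Menger's theorem and Observation~\ref{obs:star} then give an immersion of $H$ in $G$.

Apply Lemma~\ref{lem:dec} to $P$ and $S$, and let $Q$ be one of the summands. Let $B$ consist of its at most three contracted vertices and its at most $M$ remaining vertices of $S$. All other vertices of $Q$ have degree at most $d$. Unless two vertices of $B$ belong to the same class of $S$, some set of order at most $hD+3M$ separates them in $Q$. Choose one such set for each such pair, and take the common refinement of the resulting bipartitions. We obtain a partition of $V(Q)$ with at most $c=(M+3)^2(hD+3M)$ edges between parts, and with at most $h-2$ vertices of $B$ in each part.

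If there is only one part, we are done. Otherwise $Q$ is a $c$-sum of the graphs $Q/\overline X$, where $X$ is a part, and of the graph obtained by contracting all parts. Each $Q/\overline X$ has at most $h-1$ vertices of degree greater than $d$. The last graph has at most $c$ edges, so it is a $c$-sum of graphs with at most three vertices.
\end{proof}

For a single graph $H$ with $h\geq4$ vertices, the number $h-1$ is also optimal. This is shown by $K_{h-1}$ with every edge replaced by more than $c+d$ parallel edges.

\begin{corollary}\label{cor:k5}
There is $c$ such that every graph with no immersion of $K_5$ is a $c$-sum of graphs with at most four vertices of degree greater than five. Neither ``four'' nor ``five'' can be lowered.
\end{corollary}

\begin{proof}
Take a triangle $xyz$ and new vertices $p,q,r$. Using double edges, join $p$ to $x$ and $y$, join $q$ to $y$ and $z$, and join $r$ to $z$ and $x$. This graph is outerplanar and has maximum degree $6$. The edges $px,py,qy,rx,xy$ and the paths $pyq,pxr,qzr,qzx,rzy$ form an immersion of $K_5$. So Theorem~\ref{thm:all} applies with $d=5$.

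It remains to show that no $5$-peripheral graph has an immersion of $K_5$. Let $J$ be a counterexample with $|V(J)|+|E(J)|$ minimum. The immersion uses every edge, so all degrees are even. Vertices of degree zero or two could be deleted or suppressed. Hence $J$ is $4$-regular, and therefore outerplanar. It has a vertex with at most two neighbors, so some vertices $x,y$ are joined by parallel edges. Then $\partial(\{x,y\})\leq4$, whereas every two-element set in $K_5$ has order $6$. So $x$ and $y$ are not both branch vertices, and $J/\{x,y\}$ is a smaller counterexample.
\end{proof}

We have not optimized the order $c$ of the sums in Theorem~\ref{thm:all}. Also, the summands in Corollary~\ref{cor:k5} need not themselves exclude $K_5$. An exact description of the graphs with no $K_5$ immersion, asked for in~\cite{BGLT}, does not follow from our results.

\end{document}
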